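# Invariant Kähler structures for double-sided torus actions on compact semisimple Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishida and Kasuya gave a sufficient condition for a double-sided torus action on $SU(3)$ to be transversely Kähler. We give a necessary and sufficient condition for the existence of an invariant transverse Kähler structure, for every compact semisimple Lie group and for possibly non-closed subgroups of $T\times T$. We determine all Kähler classes, show that the class determines the transverse complex structure up to equivariant isomorphism, and classify the free actions that occur.

## 1. Introduction

Let $K$ be a compact connected semisimple Lie group of rank $r$, with maximal torus $T$ and Weyl group $W$. Fix an invariant inner product on $\mathfrak k$, and write $\mathfrak t=\mathfrak t_1\oplus\dots\oplus\mathfrak t_m$ according to the simple factors. The torus $\mathbb T=T\times T$ acts on $K$ by $(t,t')\cdot k=t^{-1}kt'$. Subgroups have the same orbits as for the convention $tkt'^{-1}$.

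Throughout, $\mathfrak s\subset E:=\mathfrak t\oplus\mathfrak t$ is a linear subspace acting locally freely, and $\mathcal F$ is its orbit foliation. Elements of $\mathfrak t$ that are conjugate under $K$ are conjugate under $W$. So local freeness means that all the maps
$$A_w:\mathfrak s\to\mathfrak t,\qquad A_w(x,y)=y-w^{-1}x\qquad(w\in W)$$
are injective. In particular $\dim\mathfrak s\le r$.

An *invariant transverse Kähler structure* is a $\mathbb T$-invariant pair $(\omega,J)$ inducing Kähler structures on the local leaf spaces. Here $\omega$ is a closed basic 2-form, $J$ is a complex structure on $TK/T\mathcal F$, and the metric is $\omega(\cdot,J\cdot)$. If $S=\exp\mathfrak s$ is closed, this is the same as a $\mathbb T/S$-invariant Kähler structure on the orbifold $K/S$.

Since $H^1(K;\mathbb R)=H^2(K;\mathbb R)=0$, we can write $\omega=-d\theta$ with $\theta$ invariant. For $v\in\mathfrak s$ the function $c(v)=\theta(v_K)$ is constant and independent of $\theta$. We call $c\in\mathfrak s^*$ the *class* of $\omega$. This recipe identifies the second basic cohomology with $\mathfrak s^*$.

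### Previous results

* Ishida and Kasuya [IK] asked for which double-sided actions such structures exist. For $K=SU(3)$ they proved that a condition $(\star)$, recalled in §7, is sufficient.
* Hashimoto, Ishida and Kasuya [HIK], again for $SU(3)$, identified those quotients with GIT quotients. They also determined when $SL(3,\mathbb C)/U$ is the stable locus of its affine closure.
* Goertsches, Konstantis and Zoller [GKZ] used Tolman's obstruction [To] to show that the Eschenburg flag has no invariant Kähler structure. They also found invariant symplectic forms on infinite families of Eschenburg's biquotients [Es].
* For general $K$, weighted flag varieties [CR, GL] give special examples. Non-left-invariant complex structures coming from abelian actions appear in [LMN].

I know of no earlier necessary and sufficient condition for existence, even for $SU(3)$.

### New results

If $\dim\mathfrak s=r$ and $c\in\mathfrak s^*$, define $\lambda_w=\lambda_w(c)\in\mathfrak t$ by the linear system
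$$\langle\lambda_w,A_wv\rangle=c(v)\qquad(v\in\mathfrak s).$$
Call $c$ **admissible** if $\dim\mathfrak s=r$ and, for each $j$, one of the following holds:

* **(R)** the $\mathfrak t_j$-components of the vectors $\lambda_w$, $w\in W$, all lie in one open Weyl chamber;
* **(L)** the $\mathfrak t_j$-components of the vectors $w\lambda_w$, $w\in W$, all lie in one open Weyl chamber.

**Theorem A.** *The foliation $\mathcal F$ has an invariant transverse Kähler structure of class $c$ if and only if $c$ is admissible. In that case, if $r$ is even, $K$ has a $\mathbb T$-invariant complex structure for which $\mathcal F$ is holomorphic and transversely Kähler. If $r$ is odd, the same holds for $\mathcal F\times S^1$ on $K\times S^1$.*

Invariant structures lift to the universal cover of $K$. They also descend from it, because the centre acts through $1\times T$. On a simply connected group, inverting the $j$-th factor interchanges $x_j$ and $y_j$. It replaces $w_j$ by $w_j^{-1}$ and the $j$-th component of $\lambda_w$ by that of $-w\lambda_w$, so it interchanges (R) and (L). Hence every admissible class can be made **normalized**: $K$ is simply connected and all $\lambda_w$ lie in one open chamber $\mathcal C$.

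In that case let $\Phi^+$ be the roots positive on $\mathcal C$. Let $G=K_{\mathbb C}$, let $U$ be the maximal unipotent subgroup with roots $-\Phi^+$, and let $B=T_{\mathbb C}U$. Then $\mathbb T_{\mathbb C}$ acts on $G/U$ by $gU\mapsto t^{-1}gt'U$.

**Theorem B.**

1. *Let $(\omega,J)$ be any invariant transverse Kähler structure with normalized class. Then $\exp(i\mathfrak s)$ acts freely and properly on $G/U$. There is a $\mathbb T$-equivariant diffeomorphism $K\cong(G/U)/\exp(i\mathfrak s)$ taking $J$ to the transverse complex structure induced from $G/U$. If $S$ is closed, then $(K/S,J)\cong(G/U)/S_{\mathbb C}$.*
2. *Let $K$ be simply connected, $S$ closed of dimension $r$, and $c$ integral. The $c$-stable locus of $\operatorname{Spec}\mathbb C[G/U]$ equals $G/U$ if and only if all $\lambda_w(c)$ lie in $\mathcal C$. In that case $(G/U)/S_{\mathbb C}$ is the GIT quotient and is projective.*

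**Theorem C.** *Suppose that $S$ is closed and acts freely modulo its ineffective kernel. Then $K/S$ has an invariant Kähler structure if and only if, after interchanging $x_j$ and $y_j$ for some $j$ and reordering the factors,*
$$\mathfrak s=\{(My,y):y\in\mathfrak t\}\quad\text{with}\quad M\mathfrak t_j\subset\textstyle\bigoplus_{i>j}\mathfrak t_i\ \text{ for all } j .$$
*For simple $K$ this means $S=1\times T$ or $S=T\times1$.*

Thus none of Eschenburg's genuinely two-sided equal rank torus biquotients of simple groups has an invariant Kähler structure. This includes all the symplectic ones in [GKZ].

**Corollary D.** *For $SU(3)$, condition $(\star)$ is also necessary, up to interchanging left and right and permuting the right weights.*

Non-invariant Kähler structures are not considered here.

## 2. Notation

Regard the root system $\Phi$ as a subset of $\mathfrak t$. Write $\mathfrak k=\mathfrak t\oplus\mathfrak m$, where $\mathfrak m$ is the sum of the root planes $\mathfrak m_\alpha=\mathfrak m_{-\alpha}$. On $\mathfrak m_\alpha$ we have $\operatorname{ad}y=\langle\alpha,y\rangle j_\alpha$ for $y\in\mathfrak t$, where $j_\alpha=-j_{-\alpha}$ is an orthogonal complex structure. Given a positive system, $\alpha_i,s_i,\varpi_i$ denote the simple roots, simple reflections and fundamental weights, and $\rho=\sum\varpi_i$.

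In the left trivialization, $v=(x,y)\in E$ generates the field $v_K(k)=y-\operatorname{Ad}_k^{-1}x$. Only finitely many isotropy algebras $\mathfrak e_k\subset E$ occur. We have $\dim\mathfrak e_k\le r$, with equality exactly for $k\in N(T)$. At a representative $n$ of $w$, the isotropy group is $T_w=\{(ntn^{-1},t):t\in T\}$. Its Lie algebra is the image of $\iota_w(y)=(wy,y)$.

Identify $E^*$ with $\mathfrak t\oplus\mathfrak t$ by $(\xi,\eta)(x,y)=\langle\eta,y\rangle-\langle\xi,x\rangle$. The transpose of $\iota_w$ is $f_w(\xi,\eta)=\eta-w^{-1}\xi$. Put
$$P=\{p\in E^*:p|_{\mathfrak s}=c\}.$$
If $\dim\mathfrak s=r$, then $E=\mathfrak s\oplus\iota_w\mathfrak t$, so $f_w:P\to\mathfrak t$ is an affine bijection. Its zero is $p_w=(w\lambda_w,\lambda_w)$, and
$$f_w(p_u)=\lambda_u-w^{-1}u\lambda_u,\qquad f_w(p_{ws_\alpha})=\langle\lambda_{ws_\alpha},\alpha^\vee\rangle\alpha. \tag{1}$$

## 3. Admissible classes are Kähler

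Assume that $c$ is normalized. Let $\operatorname{pr}:\mathfrak k\to\mathfrak t$ be the orthogonal projection.

**Lemma 3.1.** *If $p=(\xi,\eta)\in P$, $\eta\in\overline{\mathcal C}$ and $\xi\in\operatorname{conv}(W\eta)$, then $p\in\operatorname{conv}\{p_w\}$. In particular $\eta$ lies in the compact subset $\operatorname{conv}\{\lambda_w\}$ of $\mathcal C$.*

*Proof.* Since $\eta$ is dominant, $f_w(p)=\eta-w^{-1}\xi$ is a nonnegative combination of simple roots for every $w$. By (1), $f_w(p_{ws_i})$ is a positive multiple of $\alpha_i$. Hence $p-p_w$ is a nonnegative combination of the vectors $p_{ws_i}-p_w$. Given a linear function $\ell$, choose $w$ minimizing $\ell(p_w)$. Then $\ell(p)\ge\ell(p_w)$. As $\ell$ is arbitrary, $p$ lies in the convex hull. ∎

**Lemma 3.2.** *For every $k\in K$ the map $A_k:\mathfrak s\to\mathfrak t$, $A_kv=\operatorname{pr}v_K(k)$, is invertible, and $\lambda(k):=(A_k^*)^{-1}c$ lies in $\mathcal C$.*

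*Proof.* Let $L_k=\{\lambda:A_k^*\lambda=c\}$. We have $\lambda\in L_k$ exactly when $(\operatorname{pr}\operatorname{Ad}_k\lambda,\lambda)\in P$. By Kostant's theorem [Ko], $\operatorname{pr}\operatorname{Ad}_k\lambda\in\operatorname{conv}(W\lambda)$. So Lemma 3.1 gives $L_k\cap\overline{\mathcal C}\subset\operatorname{conv}\{\lambda_w\}$.

An affine subspace that meets $\overline{\mathcal C}$ in a nonempty compact subset of $\mathcal C$ is a point. Thus, if $L_k$ meets $\overline{\mathcal C}$, then $A_k$ is invertible and $\lambda(k)\in\mathcal C$. The set of such $k$ is therefore open. It is closed because $\operatorname{conv}\{\lambda_w\}$ is compact, and it contains the identity. So it is all of $K$. ∎

We use the standard Kähler structure on $K\times\mathcal C$; compare [CG, GJS]. Put $\vartheta=\langle\lambda,k^{-1}dk\rangle$ and $\Omega=-d\vartheta$. Then
$$\Omega\big((X,a),(X',a')\big)=\langle X,a'\rangle-\langle X',a\rangle+\langle\lambda,[X,X']\rangle .$$
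Define $J=j_\alpha$ on $\mathfrak m_\alpha$ for $\alpha\in\Phi^+$, and $J(x,a)=(-a,x)$ on $\mathfrak t\oplus\mathfrak t$. The $(1,0)$-space is a subalgebra of $(\mathfrak k\oplus\mathfrak t)_{\mathbb C}$, so $J$ is integrable. The formula shows that $\Omega$ is a Kähler form on $K\times\mathcal C$.

The action of $\mathbb T$ on the first factor preserves $\vartheta$ and $J$, and $\mathfrak s$ has moment map $(k,\lambda)\mapsto A_k^*\lambda$. By Lemma 3.2, $c$ is a regular value, and its level set $\mathcal N$ is the graph of $\lambda(k)$. So $\mathcal N\cong K$ equivariantly.

As in Kähler reduction, $H=T\mathcal N\cap JT\mathcal N$ is the orthogonal complement of $T\mathcal F$ in $T\mathcal N$, and $\Omega|_{\mathcal N}$ has kernel $T\mathcal F$. The bundle $H^{1,0}$ is involutive and $\mathbb T$-invariant. Hence $J|_H$ and
$$\omega=-d\,\big\langle (A_k^*)^{-1}c,\ k^{-1}dk\big\rangle$$
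form an invariant transverse Kähler structure of class $c$.

If $r$ is even, choose a linear complex structure on $\mathfrak s$. Then $H^{1,0}\oplus\mathfrak s^{1,0}$ is involutive, since $\mathfrak s$ is abelian and preserves $H^{1,0}$. It defines an invariant complex structure on $K$ for which $\mathcal F$ is spanned by holomorphic vector fields. If $r$ is odd, use $\mathfrak s\oplus\mathbb R$ on $K\times S^1$. This proves the existence statements of Theorem A.

## 4. Constraints imposed by a Kähler structure

Let $(\omega,J)$ be any invariant transverse Kähler structure, with $\omega=-d\theta$ and class $c$. Define the invariant map $\mu:K\to P$ by $\mu(k)(v)=\mu^v(k)=\theta(v_K(k))$. Then $d\mu^v=\omega(v_K,\cdot)$. So $k$ is critical for $\mu^v$ exactly when $v\in\mathfrak s+\mathfrak e_k$.

Every $\mu^v$ has a critical point, and finitely many proper subspaces cannot cover $E$. Hence $\dim\mathfrak s=r$. For generic $v$ the critical set is $N(T)$. If $n$ represents $w$, then $\mu(n)$ vanishes on $\iota_w\mathfrak t$, so $\mu(n)=p_w$.

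**Flows.** Choose an invariant complement $H$ of $T\mathcal F$, and let $\Gamma_v$ be the section of $H$ representing $Jv_K$. It is $\mathbb T$-invariant and depends linearly on $v$ modulo $\mathfrak s$. Along it, $\mu^v$ increases strictly away from its critical points. The flow of $\Gamma_v$ preserves isotropy groups and descends to a flow $\phi_{tv}$ on the compact Hausdorff space $Z=K/\mathbb T$.

On a local leaf space the fields induced by $E$ commute and preserve $J$, so the fields $Jv$ commute as well. Leaves lie in $\mathbb T$-orbits. By compactness, $\phi_v\phi_{v'}=\phi_{v+v'}$ on $Z$ for all small $v,v'$, and hence for all $v,v'$. So $\phi$ is a continuous action of $E$ on $Z$. It fixes the points $o_w=[n]$.

**Charts.** A neighbourhood of $n$ in $n\exp\mathfrak m$ is both a slice for $\mathbb T$ and a transversal to $\mathcal F$. It is therefore a complex manifold with a holomorphic $T_w$-action. The $\mathfrak m_\alpha$ are inequivalent irreducible real $T_w$-modules, so $J=\pm j_\alpha$ on each of them. Put
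$$\Sigma_w=\{\alpha\in\Phi: J=j_\alpha\text{ on }\mathfrak m_\alpha\text{ at }n\}.$$
This set contains exactly one root from each pair $\pm\alpha$.

Linearizing the action, we may take the slice to be a polydisc $\mathbb D_w$ with holomorphic coordinates $(z_\alpha)_{\alpha\in\Sigma_w}$, on which $\exp\iota_w(y)$ acts by $z_\alpha\mapsto e^{-i\langle\alpha,y\rangle}z_\alpha$. Then $\mathbb D_w/T_w$ is an open neighbourhood of $o_w$ in $Z$. For $v=\iota_w(y)$, as long as the trajectory stays in this neighbourhood,
$$\phi_{tv}:\ z_\alpha\mapsto e^{t\langle\alpha,y\rangle}z_\alpha. \tag{2}$$

**Proposition 4.1.**

* **(a)** *Every $\lambda_w$ is regular, and $\Sigma_w=\{\alpha:\langle\lambda_{ws_\alpha},\alpha\rangle>0\}$.*
* **(b)** *For all $w$ and $\alpha$ there is a bijection $\Sigma_w\to\Sigma_{ws_\alpha}$ preserving classes modulo $\mathbb Z\alpha$.*
* **(c)** *For distinct $\beta,\gamma\in\Sigma_w$,*
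$$f_{ws_\beta}(p_{ws_\gamma})\in\operatorname{cone}\big(\Sigma_{ws_\beta}\cap(\mathbb Z\beta+\mathbb Z_{\ge0}\gamma)\big).$$
* **(d)** *Some $\Sigma_w$ is a positive system.*

Part (c) is a foliated form of Tolman's obstruction [To], which rests on Atiyah's theorem on orbit closures [At]. We prove it directly.

*Proof.* (a) Let $K_\alpha$ be the centralizer of the hyperplane $\alpha^\perp\subset\mathfrak t$; it is connected. The common zero set of the fields from $\iota_w(\alpha^\perp)$ is $nK_\alpha$. It meets $N(T)$ in the two components $w$ and $ws_\alpha$. At its other points the isotropy algebra is exactly $\iota_w(\alpha^\perp)$, so those points are not critical for $v=\iota_w(\alpha)$.

Let $\alpha\in\Sigma_w$, and let $q\ne0$ be a point of the $z_\alpha$-axis. By (2), $\phi_{tv}q\to o_w$ as $t\to-\infty$. The trajectory stays in $nK_\alpha/\mathbb T$, and its forward limit points are critical with a larger value of $\mu^v$. Therefore
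$$\phi_{tv}q\to o_{ws_\alpha}\qquad(t\to+\infty). \tag{3}$$
By (1), $0<(p_{ws_\alpha}-p_w)(v)=2\langle\lambda_{ws_\alpha},\alpha\rangle$. This proves (a).

(b) The torus $\exp\iota_w(\alpha^\perp)$ fixes the connected set $nK_\alpha$ pointwise. Its weights on the complex bundle $TK/T\mathcal F$ are constant there. This gives a bijection preserving classes modulo $\mathbb R\alpha$. Finally, $\alpha$ is primitive in the root lattice.

(c) Put $w'=ws_\beta$ and $\Xi=\Sigma_{w'}\cap(\mathbb Z\beta+\mathbb Z_{\ge0}\gamma)$. Take $q\in\mathbb D_w$ whose nonzero coordinates are exactly $z_\beta$ and $z_\gamma$. Let $q_\beta,q_\gamma$ be its projections to the two axes, and let $O\subset Z$ be its $\phi$-orbit. By (2), $q_\gamma\in\overline O$. By (3), $o_{ws_\gamma}\in\overline O$.

Choose $y\in\beta^\perp$ with $\langle\gamma,y\rangle>0$, and put $v=\iota_w(y)=\iota_{w'}(y)$. Then $\phi_{-tv}q\to q_\beta$ as $t\to\infty$. By (3) there is $u\in E$ with $\phi_uq_\beta\in\mathbb D_{w'}/T_{w'}$. So, for large $t_0$, the point $q'=\phi_{u-t_0v}q$ satisfies $\phi_{-tv}q'\in\mathbb D_{w'}/T_{w'}$ for all $t\ge0$.

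Suppose $z_\delta(q')\ne0$. The polydisc is bounded, so (2) gives $\langle\delta,y\rangle\ge0$. Moreover $q$ and $q'$ have the same isotropy group. Projecting it to the second factor of $\mathbb T$, we see that the character $\delta$ is trivial on $\ker\beta\cap\ker\gamma\subset T$. Hence $\delta\in\mathbb Z\beta+\mathbb Z\gamma$, and so $\delta\in\Xi$.

The set $\Xi$ contains only one of $\pm\beta$, so it lies in an open half-space. Let $y'$ be any vector positive on $\Xi$, and put $v'=\iota_{w'}(y')$. By (2), $\phi_{-tv'}q'\to o_{w'}$. The flows commute and fix $o_{w'}$, so the same holds for every point of $O$. By monotonicity, $\mu^{v'}\ge p_{w'}(v')=0$ on $\overline O$. At $o_{ws_\gamma}$ this reads $\langle f_{w'}(p_{ws_\gamma}),y'\rangle\ge0$. Such $y'$ are dense in the dual cone of $\Xi$, which proves (c).

(d) Choose $v$ separating the distinct points among the $p_u$, and choose $w$ minimizing $p_w(v)$. Write $v\equiv\iota_w(y)$ modulo $\mathfrak s$. For $\alpha\in\Sigma_w$, (1) and (a) give $p_{ws_\alpha}\neq p_w$. So $0<(p_{ws_\alpha}-p_w)(v)=\langle\lambda_{ws_\alpha},\alpha^\vee\rangle\langle\alpha,y\rangle$. Thus $y$ is positive on $\Sigma_w$. ∎

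## 5. Kähler classes are admissible

Let $\Phi$ be any reduced root system and $(\lambda_w)_{w\in W}$ a family of regular vectors. Define $\Sigma_w$ by Proposition 4.1(a). Equivalently,
$$\langle\lambda_w,\alpha\rangle>0\iff\alpha\in\Sigma_{ws_\alpha}. \tag{4}$$
Put $d(w,u)=\lambda_u-w^{-1}u\lambda_u$. Call the family *good* if it satisfies 4.1(b) and 4.1(c), with $d(w,u)$ in place of $f_w(p_u)$. Three operations preserve goodness.

* *Translation:* replace $\lambda_w$ by $\lambda_{gw}$, for a fixed $g\in W$.
* *Restriction:* let $\Psi$ be the intersection of $\Phi$ with a subgroup of the root lattice. Keep only $w\in W(\Psi)$, and project the $\lambda_w$ orthogonally to the span of $\Psi$. Then $\Sigma_w$ becomes $\Sigma_w\cap\Psi$, and $d$ is unchanged.
* *Inversion:* put $\tilde\lambda_{w^{-1}}=-w\lambda_w$. Then $\tilde\Sigma_{w^{-1}}=w\Sigma_w$ and $\tilde d(w^{-1},u^{-1})=w\,d(w,u)$. Conditions (b) and (c) persist because $s_\beta$ preserves the class of each root modulo $\mathbb Z\beta$.

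Let $\delta_w$ be half the sum of the roots in $\Sigma_w$. A nonempty sum of positive roots is nonzero, so
$$\delta_w=u\rho\ \Longrightarrow\ \Sigma_w=u\Phi^+\qquad(u\in W). \tag{5}$$

**Lemma 5.1.** *Let a good family have $\Sigma_e=\Phi^+$. Then each $\Sigma_{s_i}$ is $\Phi^+$ or $s_i\Phi^+$. With $I=\{i:\Sigma_{s_i}=s_i\Phi^+\}$,*
$$\delta_w=w^{-1}\sum_{i\in I}\varpi_i+\sum_{i\notin I}\varpi_i\qquad(w\in W).$$
*Inversion replaces $I$ by its complement.*

*Proof.* A root congruent modulo $\alpha_i$ to an element of $\Phi^+\setminus\{\alpha_i\}$ lies in that set. So (b) gives the first claim.

Let $h(w)$ be the difference of the two sides of the formula. It vanishes at $e$ and at each $s_i$. By (b), $h(w)-h(ws_\alpha)\in\mathbb R\alpha$. If $w$ has length at least 2, there are two distinct positive roots $\alpha$ for which $ws_\alpha$ is shorter than $w$. By induction on length, $h(w)$ lies on two distinct lines through $0$, so it is zero.

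The last claim follows from $\tilde\Sigma_{s_i}=s_i\Sigma_{s_i}$. ∎

**Proposition 5.2.** *The set $I$ is a union of connected components of the Dynkin diagram.*

*Proof.* Suppose not. Restrict to two adjacent nodes of which exactly one is in $I$, and invert if necessary. Then $\Phi$ has type $A_2$, $B_2$ or $G_2$, with $I=\{1\}$ and $|\alpha_1|\ge|\alpha_2|$. By Lemma 5.1 and (5),
$$\delta_w=w^{-1}\varpi_1+\varpi_2,\qquad \Sigma_e=\Sigma_{s_2}=\Phi^+,\qquad \Sigma_{s_1}=\Sigma_{s_2s_1}=s_1\Phi^+. \tag{6}$$
Translation by $s_2$ preserves (6). Write $\lambda=\lambda_e$ and $\nu=\lambda_{s_2s_1}$. By (4) and (6),
$$\langle\lambda,\alpha_1\rangle<0<\langle\lambda,\alpha_2\rangle,\qquad\langle\nu,\alpha_1\rangle>0. \tag{7}$$
Let $\tau$ be the highest root.

**Type $A_2$.** Normalize $|\alpha|^2=2$, and let $w'=s_\tau s_1=s_1s_2$. Then $\delta_{w'}=0$, so $\Sigma_{w'}=\epsilon\{\alpha_1,\alpha_2,-\tau\}$ for a sign $\epsilon$.

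Apply (c) at $w=s_\tau$ with $\beta=\pm\alpha_1$, and with $\gamma=\pm\tau$ or $\gamma=\pm\alpha_2$, choosing the signs so that these roots lie in $\Sigma_w$. Then $ws_\gamma$ is $e$ or $s_2s_1$. So both $d(w',e)$ and $d(w',s_2s_1)$ lie in
$$\epsilon\operatorname{cone}(\alpha_1,\alpha_2)\ \cup\ \epsilon\operatorname{cone}(\alpha_1,-\tau).$$
This union misses the interior of $\epsilon\operatorname{cone}(\alpha_2,-\tau)$. Direct computation gives
$$d(w',e)=\langle\lambda,\alpha_2\rangle\alpha_2+\langle\lambda,\alpha_1\rangle\tau,\qquad d(w',s_2s_1)=-\langle\nu,\alpha_1\rangle\alpha_2+\langle\nu,\tau\rangle\tau .$$
Since $s_2s_1s_\tau=s_1$ and $\tau\in\Sigma_{s_1}$, we have $\langle\nu,\tau\rangle>0$. By (7), the first vector is interior to $\operatorname{cone}(\alpha_2,-\tau)$ and the second is interior to its negative. This is a contradiction for either sign $\epsilon$.

**Type $B_2$.** Take $\alpha_1=\varepsilon_1-\varepsilon_2$, $\alpha_2=\varepsilon_2$ and $\tau=\varepsilon_1+\varepsilon_2$. For $w=-1$ and for $w=-s_2=s_{\varepsilon_1}$, we have $\delta_w=-\alpha_1/2$. This forces $\Sigma_w$ to be one of
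$$\Sigma^+=\{-\alpha_1,\tau,-\varepsilon_1,-\varepsilon_2\},\qquad\Sigma^-=\{-\alpha_1,-\tau,\varepsilon_1,\varepsilon_2\}.$$
We have $-1=s_\tau s_1$, and no other root is congruent to $\tau$ modulo $\alpha_1$. So (b) and (4) give
$$\Sigma_{-1}=\Sigma^+\iff\tau\in\Sigma_{s_\tau}\iff\langle\lambda,\tau\rangle>0. \tag{8}$$

Suppose $\Sigma_{-s_2}=\Sigma^+$. Apply (c) at $w=-s_2$ with $\beta=-\varepsilon_2$, so that $ws_\beta=-1$.

* If $\Sigma_{-1}=\Sigma^+$, take $\gamma=-\varepsilon_1$, so $ws_\gamma=e$. Then $2\lambda=d(-1,e)\in\operatorname{cone}(-\alpha_1,-\varepsilon_1,-\varepsilon_2)$. Hence $\langle\lambda,\tau\rangle\le0$, contradicting (8).
* If $\Sigma_{-1}=\Sigma^-$, take $\gamma=\tau$, so $ws_\gamma=s_2s_1$. Then $\nu+s_2s_1\nu\in\operatorname{cone}(\varepsilon_1,\varepsilon_2)$. But its second coordinate is $-\langle\nu,\alpha_1\rangle$, which is negative by (7).

So $\Sigma_{-s_2}=\Sigma^-$. Translating by $s_2$ gives $\Sigma_{-1}=\Sigma^-$ as well. Now $\langle\lambda,\varepsilon_1\rangle>0$ by (4), $\langle\lambda,\varepsilon_2\rangle>0$ by (7), and $\langle\lambda,\varepsilon_1+\varepsilon_2\rangle<0$ by (8). This is a contradiction.

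**Type $G_2$.** The long roots form a system $\Psi$ of type $A_2$, and they are the only roots in the lattice they span. The half-sums of the positive long roots and of the positive short roots are $\varpi_1$ and $\varpi_2$, respectively.

For $g\in\{e,s_2\}$, translate by $g$ and restrict to $\Psi$. By (6), Lemma 5.1 applies to the resulting family, and its set $I$ contains the node $\alpha_1$. By the $A_2$ case it contains both nodes. Hence
$$\Sigma_{gu}\cap\Psi=u^{-1}\Psi^+\qquad(u\in W(\Psi)). \tag{9}$$
Every $w\in W$ has the form $gu$, and the long roots contribute $u^{-1}\varpi_1=w^{-1}\varpi_1$ to $\delta_w$. By (6) the short roots contribute $\varpi_2$. So every $\Sigma_w$ contains all positive short roots.

By (4), $\lambda$ is positive on those roots, and hence on $\tau$, which is a sum of two of them. But (9) gives $-\tau\in\Sigma_{s_\tau}$, so $\langle\lambda,\tau\rangle<0$. This contradiction completes the proof. ∎

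**End of the proof of Theorem A.** By Proposition 4.1 the family $(\lambda_w(c))$ is good, and some $\Sigma_g$ is a positive system $\Phi^+$. Translate by $g$, and let $\Phi=\Phi_I\sqcup\Phi_{I^c}$ be the splitting given by Proposition 5.2. Lemma 5.1 and (5) give, for the original family,
$$\Sigma_w=w^{-1}g\,\Phi_I^+\ \cup\ \Phi^+_{I^c}\qquad(w\in W).$$
By (4), every $\lambda_w$ is positive on $\Phi_{I^c}^+$, and every $w\lambda_w$ is negative on $g\Phi_I^+$. So (R) holds on the factors outside $I$, and (L) holds on those in $I$. ∎

## 6. Proof of Theorem B

We say that a function $F$ has *weight* $p\in E^*$ if $vF=-i\,p(v)F$ for all $v\in E$.

### Part 1

Since the class is normalized, Proposition 4.1(a) gives $\Sigma_w=\Phi^+$ for all $w$.

**Step 1: a complex manifold over $K$.** Let $\Theta$ be an invariant $\mathfrak s$-valued connection form. Wedging with $\Theta_1\wedge\dots\wedge\Theta_r$ and applying Stokes' theorem shows that the transverse volume form is nonzero in basic cohomology. Under this condition, basic cohomology classes of a transversely Kähler foliation on a compact manifold have unique harmonic representatives, which decompose by type [EK].

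Harmonic forms are $\mathbb T$-invariant. An invariant holomorphic 2-form vanishes on $\mathbb D_w$, because the weights of the coordinates lie in an open half-space. Hence it vanishes everywhere. So all harmonic 2-forms have type $(1,1)$, and we may choose $\Theta$ with $d\Theta$ of type $(1,1)$. Adding $(\theta-c\circ\Theta)v_0$, where $v_0\in\mathfrak s$ and $c(v_0)=1$, we also arrange $\theta=c\circ\Theta$. Take $H=\ker\Theta$ in §4.

Let $Y=K\times\mathfrak s$. Use $J$ on $H$, and put $Jv_K=\partial_v$ for $v\in\mathfrak s$. This structure is integrable because $d\Theta$ has type $(1,1)$. For $v\in E$ the field $Jv_K=\Gamma_v+\partial_{\Theta(v_K)}$ is complete. So $\mathbb T_{\mathbb C}$ acts holomorphically on $Y$, with $\exp(i\mathfrak s)$ acting by translations. It suffices to prove that $Y\cong G/U$ equivariantly.

**Step 2: affine charts.** Let $n$ represent $w$. The orbit of $(n,0)$ is $nT\times\mathfrak s=\mathbb T_{\mathbb C}/(T_w)_{\mathbb C}$, and its normal representation is $V=\mathbb C^{\Phi^+}$. Linearization embeds a polydisc of $V$ in $Y$, holomorphically, $T_w$-equivariantly and transversally to the orbit.

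Fix a generic $y\in\mathcal C$ and put $v=\iota_w(y)$. The flow of $-Jv$ contracts $V$ to $0$. So the embedding extends to an equivariant holomorphic map $\mathbb T_{\mathbb C}\times_{(T_w)_{\mathbb C}}V\to Y$. This map is injective on the zero section and is a local biholomorphism along it. Every point flows to a point of the zero section, so the map is a local biholomorphism everywhere. Two points with the same image have the same limit, so they coincide.

The image is thus an invariant open set $Y_w=K^w\times\mathfrak s\cong T_{\mathbb C}\times V$, where $1\times T_{\mathbb C}$ acts on the first factor. The sets $Y_w$ cover $Y$, because every trajectory of a generic $\Gamma_v$ accumulates on $N(T)$. For each weight $\chi$ of $T$, the corresponding character of $\mathbb T_{\mathbb C}/(T_w)_{\mathbb C}$ gives a nowhere zero holomorphic function $\Delta_{w,\chi}$ on $Y_w$ of weight $(w\chi,\chi)$.

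**Step 3: extending these functions.** For $c'$ in an open cone around $c$, the form $-d(c'\circ\Theta)$ is transversely Kähler for $J$ and has normalized class. Choose such a $c'$ for which $\chi=\lambda_w(c')$ is a weight. The weights obtained in this way span $\mathfrak t$. Use $c'\circ\Theta$ to define $\mu$ and the $\lambda_u$, and keep $v=\iota_w(y)$.

The critical values of $\mu^v$ are $\langle\lambda_u-w^{-1}u\lambda_u,y\rangle$, and these are positive for $u\ne w$. So $\mu^v\ge0$, with zero set $nT$. From $\Gamma_v=Jv_K-\partial_{\Theta(v_K)}$ we get $\Gamma_v\log|\Delta_{w,\chi}|=-\mu^v$. Hence
$$\log|\Delta_{w,\chi}(k,s)|=\text{const}+c'(s)-\int_0^\infty\mu^v(\phi_{-tv}k)\,dt\qquad(k\in K^w).$$
The integral is lower semicontinuous on $K$, by Fatou's lemma. It is infinite on $K\setminus K^w$, a compact flow-invariant set on which $\mu^v>0$. So $\Delta_{w,\chi}$ extends continuously by zero to $Y$. By Radó's theorem the extension is holomorphic.

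Thus $D=Y\setminus Y_w$ is a hypersurface. Moreover, for every weight $\chi$, some power of $\Delta_{w,\chi}$ is meromorphic on $Y$.

Since $K$ is 2-connected, $H^1(Y_w;\mathbb Z)\to H^2(Y,Y_w;\mathbb Z)$ is an isomorphism. Its source is the weight lattice, and it records winding numbers around the irreducible components of $D$. So $D$ has exactly $r$ components $D_j$. There is a basis $\chi_1,\dots,\chi_r$ of the weight lattice such that $\Delta_{w,\chi_j}$ extends holomorphically with divisor $D_j$.

Whenever $\Delta_{w,\chi}$ is holomorphic on $Y$, the quotient $\Delta_{w,\chi}/\Delta_{ws_\alpha,\chi}$ on $Y_{ws_\alpha}$ is a holomorphic function on $V$. Its $T_{ws_\alpha}$-weight is
$$\chi-s_\alpha\chi=\langle\chi,\alpha^\vee\rangle\alpha, \tag{10}$$
while $z_\beta$ has weight $\beta$. For $\alpha=\alpha_i$ it is therefore a nonzero multiple of $z_{\alpha_i}^{\langle\chi,\alpha_i^\vee\rangle}$.

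So the unimodular matrix $(\langle\chi_j,\alpha_i^\vee\rangle)$ is nonnegative. The $D_j$ are distinct, so for each $i$ it has at most one nonzero entry. Hence it is a permutation matrix, and the $\chi_j$ are the fundamental weights. Thus $\Delta_{w,\chi}$ is holomorphic on $Y$ for all dominant $\chi$, and $Y_w=\{\Delta_{w,\rho}\ne0\}$.

**Step 4: the one-sided quotient.** The space $X=Y/(1\times T_{\mathbb C})$ is covered by charts $V_w\cong V$. They are the preimages of the standard charts under $\pi=[\Delta_{w,\rho}]_{w\in W}:X\to\mathbb P^{|W|-1}$. So $X$ is a Hausdorff complex manifold, and $Y\to X$ is a principal $T_{\mathbb C}$-bundle.

The connected manifold $X$ is homotopy equivalent to $K/T$ and has the same dimension, so it is compact. The fibres of $\pi$ are compact analytic subsets of $V$, hence finite. Thus $X$ is projective.

The torus $T_{\mathbb C}\times1$ acts linearly on $V_w$, with tangent weights $-w\alpha$ for $\alpha\in\Phi^+$. The $z_\alpha$-axis comes from $nK_\alpha\times\mathfrak s$. So its closure $C_{w,\alpha}\cong\mathbb P^1$ is the union of the $z_\alpha$-axes of $V_w$ and $V_{ws_\alpha}$.

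Let $\mathcal L_\chi$ be the line bundle associated with $Y\to X$ that has the $\Delta_{w,\chi}$ as local frames. These bundles span $H^2(X)$, and they are globally generated for dominant $\chi$. By (10), $\mathcal L_\chi\cdot C_{w,\alpha}=\langle\chi,\alpha^\vee\rangle$. So $C_{w,\alpha}$ has class $\alpha^\vee$, and the cone of curves is spanned by the simple coroots. Comparing the sums of tangent weights at the two ends of $C_{w,\alpha}$ gives $-K_X\cdot C_{w,\alpha}=2\langle\rho,\alpha^\vee\rangle$. Hence $-K_X\equiv\pi^*\mathcal O(2)$, and $X$ is Fano.

The contraction of the ray $\alpha_i^\vee$ is equivariant. We claim that its fibres have dimension at most one. Otherwise, by semicontinuity and Borel's fixed point theorem, some invariant fibre has dimension at least two. It contains a point of some $V_w$ off the $z_{\alpha_i}$-axis. The roots indexing the nonzero coordinates of this point span a pointed cone with an extreme root $\beta\ne\alpha_i$. The orbit closure of the point then contains $C_{w,\beta}$, which is not contracted. This proves the claim.

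We now use two theorems.

* An elementary contraction of a Fano manifold with fibres of dimension at most one is a conic bundle or a smooth blow-up in codimension two [Wi, Theorem 1.2].
* A Fano manifold all of whose elementary contractions are smooth $\mathbb P^1$-fibrations is a complete flag manifold [OSWW, Theorem 1.2].

No curve in $X$ has anticanonical degree one, so blow-ups and singular conics do not occur. Hence $X\cong G'/B'$, with $G'$ semisimple and adjoint of rank $r$.

**Step 5: identification.** We have $\operatorname{Aut}^0(G'/B')=G'$ [De]. The torus $T_{\mathbb C}\times1$ acts with finite kernel, so it maps onto a maximal torus of $G'$. The tangent weights at the origin of $V_e$ identify the roots of $G'$ with $\Phi$. Therefore $X\cong G/B$, with $(t,1)$ acting as $t^{-1}$ and the origin of $V_e$ going to $B$. Following the curve $C_{e,\alpha_i}$, we see that the origin of $V_{s_i}$ goes to $s_iB$.

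Both $Y$ and $G/U$ are equivariant principal $T_{\mathbb C}$-bundles over $G/B$. In both, the $\mathbb T$-isotropy group over $wB$ is $T_w$ for $w\in\{e,s_1,\dots,s_r\}$. An equivariant line bundle on $G/B$ is determined by its weights at these points, since they give its degrees on the Schubert curves and its linearization. So $Y\cong G/U$ equivariantly. ∎

### Part 2

We recall the standard description of $R=\mathbb C[G/U]$; see [GJS, §6]. It is graded by dominant weights, $R=\bigoplus R_\eta$, and is generated by the $R_{\varpi_i}$. The subset $G/U\subset\operatorname{Spec}R$ consists of the points at which no $R_{\varpi_i}$ vanishes identically. The weights of $R_\eta$ have the form $(\xi,\eta)$ with $\xi\in\operatorname{conv}(W\eta)$. The extremal functions, of weight $(w\eta,\eta)$, are nowhere zero on the $w$-translate of the big cell, and these translates cover $G/U$. They are the only weight functions not vanishing at $nU$.

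To a point of $\operatorname{Spec}R$ attach the cone in $\mathfrak s^*$ spanned by the restricted weights of the weight functions not vanishing there. The point is $c$-semistable when $c$ lies in this cone, and $c$-stable when $c$ lies in its interior. So $nU$ is stable exactly when $\lambda_w\in\mathcal C$. If this holds for all $w$, then all of $G/U$ is stable.

Assume that it does. A function of weight $(\xi,\eta)$ restricting to a positive multiple of $c$ has $\eta\in\mathcal C$, by Lemma 3.1. It therefore vanishes outside $G/U$. So the stable and semistable loci both equal $G/U$.

If a weight $p$ of $R$ restricts to zero on $\mathfrak s$, then Lemma 3.1 applies to $p_w+tp$ for all $t\ge0$, which forces $p=0$. Thus $R^{S_{\mathbb C}}=\mathbb C$, and the quotient is projective. ∎

## 7. Free actions and $SU(3)$

**Proof of Theorem C.** Suppose an invariant Kähler structure exists. Then $\dim S=r$. The isotropy group of $S$ at a representative of $w$ is the kernel of the isogeny $S\to T$ with differential $A_w$. All isotropy groups coincide, so $|\det A_w|$ is independent of $w$. This property survives normalization. After normalizing, Lemma 3.2 and the connectedness of $K$ show that $\det A_w$ itself is independent of $w$.

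By Steinberg's theorem [Bo], the exterior powers of an irreducible real reflection representation are absolutely irreducible and pairwise inequivalent. So the same holds for the $W$-modules $\Lambda^{\mathbf k}=\bigotimes_j\Lambda^{k_j}\mathfrak t_j$.

Let $\pi_R:\mathfrak s\to\mathfrak t$ be the second projection. By multilinearity, $\det A_w$ is $\det\pi_R$ plus matrix coefficients of the $\Lambda^{\mathbf k}$ with $\mathbf k\ne0$. Averaging over $W$ gives $\det\pi_R=\det A_w\ne0$. Hence $\mathfrak s=\{(My,y)\}$ for some $M$, and
$$1=\det(1-w^{-1}M)=\sum_{\mathbf k}(-1)^{|\mathbf k|}\operatorname{tr}(w^{-1}M_{\mathbf k})\qquad(w\in W).$$
Here $M_{\mathbf k}$ is the diagonal block of $\Lambda M$ on $\Lambda^{\mathbf k}$. Linear independence of matrix coefficients gives $M_{\mathbf k}=0$ for all $\mathbf k\ne0$.

Draw an arrow $j\to i$ when the block $M_{ij}:\mathfrak t_j\to\mathfrak t_i$ is nonzero. Suppose there is a directed cycle, loops included. Take a shortest one, and let $\mathbf k$ be the indicator of its vertex set. There are no other arrows among these vertices. So $M_{\mathbf k}$ is, up to sign and a permutation of factors, the tensor product of the blocks along the cycle. This is nonzero, a contradiction. The graph is therefore acyclic, which gives the required ordering.

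Conversely, let $M$ have the stated form, and identify $\mathfrak s^*$ with $\mathfrak t$. Then $\lambda_w=(1-M^*w)^{-1}c$. Its $j$-th component is $c_j$ plus a linear function of $c_{j+1},\dots,c_m$. Choose $c_m,\dots,c_1$ successively, each deep enough in the positive chamber. Then $c$ is admissible, and Theorem A applies. ∎

**Proof of Corollary D.** Let $x_j,y_j\in\mathfrak s^*$ now denote the left and right diagonal weights. Put $a_j=x_j-y_1$, $b_j=y_3-x_j$ and $C=y_3-y_1=a_j+b_j$. The condition of [IK] is
$$C\in\operatorname{cone}(a_i,b_j),\qquad C\notin\operatorname{cone}(a_i,a_j)\cup\operatorname{cone}(b_i,b_j)\qquad\text{for all }i,j. \tag{$\star$}$$

Suppose an invariant transverse Kähler structure exists. By Theorem A, after the allowed symmetries, all $\lambda_w(c)$ are strictly antidominant. We have $A_w^*(-\varpi_1)=a_{w(1)}$ and $A_w^*(-\varpi_2)=b_{w(3)}$. So $c$ is interior to $\operatorname{cone}(a_i,b_j)$ for all $i\ne j$.

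These six pairs form a connected graph. Hence there is an area form $[\cdot,\cdot]$ for which $[a_i,c]$, $[c,b_j]$ and $[a_i,b_j]$ are positive whenever $i\ne j$. Put $u_i=[a_i,C]=[C,b_i]=[a_i,b_i]$. For $i\ne j$,
$$u_i+u_j=[a_i,b_j]+[a_j,b_i]>0,\qquad [a_i,b_j]\,[C,c]=[a_i,c]\,u_j-[c,b_j]\,u_i .$$
The first relation shows that some $u_i$ is positive. The second, used for $(i,j)$ or $(j,i)$ according to the sign of $[C,c]$, shows that all $u_j$ are positive.

So the $a_i$ lie strictly on one side of the line $\mathbb RC$, and the $b_j$ lie strictly on the other. Also $[a_i,b_j]\,C=u_ja_i+u_ib_j$ for all $i,j$. This proves $(\star)$. ∎

**Example.** Up to sign, condition $(\star)$ tests the single class $c(x,y)=\langle\rho,y\rangle$. In higher rank this test is too restrictive.

Let $\mathfrak s=\{(\langle b,y\rangle a,\,y):y\in\mathfrak t\}$, where $b\in\mathcal C$ and $\langle wb,a\rangle<1$ for all $w$. These are the actions behind weighted flag varieties. Here
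$$\lambda_w(c)=c+\frac{\langle wc,a\rangle}{1-\langle wb,a\rangle}\,b,$$
so $c=b$ is admissible. For $SU(4)$ take $b=(3,2,1,-6)$ and $a=\varpi_1/4$. The vectors $\lambda_w(\rho)$ then include $\rho+\frac32b$ and $\rho-\frac16b$, which lie on opposite sides of the wall $\alpha_3^\perp$. So the quotient is Kähler although the direct analogue of $(\star)$ fails.
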